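\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Space-time covariance functions on Gelfand pairs through sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Berg's theorem, which describes the integrable positive definite functions on a product of two Gelfand pairs by means of their partial Fourier transforms.

The recursion $g\mapsto g-g\star\tilde g$ writes such a function as a sum of convolution squares, and a partial Fourier transform carries squares to squares. The only property of the Plancherel measure that is needed is its defining identity. No Bochner theorem, inversion theorem or description of the dual of the product is used.

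The same proof applies when one of the pairs is replaced by an arbitrary unimodular group.
\end{abstract}

\section{Introduction}

A stationary Gaussian model for data observed in space and time is specified by a positive definite function of a spatial and a temporal variable. A standard way to check positive definiteness is to take the Fourier transform in the spatial variable alone. Cressie and Huang \cite{CH} constructed covariance functions in this way. Gneiting \cite[p.~598]{Gn} turned the method into a criterion: a continuous, bounded, symmetric and integrable function $C$ on $\R^k\times\R^l$ is positive definite exactly when
\[
u\mapsto\int_{\R^k}e^{-ih\cdot\omega}C(h,u)\,dh
\]
is a continuous positive definite function for almost every $\omega$.

When space is a sphere, the transform is replaced by the expansion of Schoenberg \cite{Sc}. This case was treated by Berg and Porcu \cite{BP} and by White and Porcu \cite{WP}, and it was extended to compact Gelfand pairs by Berg, Peron and Porcu \cite{BPP}. Bingham and Symons \cite{BS} gave a short derivation of the result of \cite{BP} from the Bochner-Godement Theorem.

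Berg \cite[Theorem 3.1]{B} found a common setting for the Euclidean and the spherical criteria, namely products of two arbitrary Gelfand pairs, and he made the exceptional null sets precise. He named his result the Cressie-Huang-Gneiting Theorem, and we state it in full as Theorem~\ref{thm:main}. His proof transforms in both variables and then transforms back in one. It uses the description of the dual space and the Plancherel measure of a product, an Inversion Theorem, and the Integrable Bochner Theorem \cite[Theorem 2.2]{B}. The last of these rests in turn on the Bochner-Godement Theorem and on two forms of the Inversion Theorem.

The proof below needs none of these results. To explain the idea, let $0\le t_0\le1$ and $t_{n+1}=t_n-t_n^2$. Then $t_0=\sum t_n^2$. If the same recursion is run in a convolution algebra, starting from a continuous positive definite function $f$ with $\|f\|_1\le1$, it gives
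\begin{equation}\label{eq:idea}
f=\sum_{n=0}^\infty f_n\star\tilde f_n,\qquad \sum_{n=0}^\infty\|f_n\|_2^2=f(e),
\end{equation}
with integrable functions $f_n$. A partial Fourier transform respects the recursion, and by Plancherel's identity it keeps the second sum finite at almost every frequency. The transformed function is then a uniformly convergent sum of convolution squares, so it is continuous and positive definite.

The recursion is not new. It is the classical device, usually attributed to F.~Riesz, for writing a positive operator as a sum of squares; see the proof of \cite[Theorem 9.3-1]{Kr}. The closest earlier result to \eqref{eq:idea} is Godement's theorem that a continuous, square integrable, positive definite function has a convolution square root in $L^2$, see \cite{Go} and \cite[13.8.6]{D}. Applying polynomials to a convolution operator, and bounding $L^2$-norms by a value at $e$, are ideas from the proof of that theorem. We do not use the theorem itself. Allowing a series of squares keeps every root in $L^1$, where the partial transform is simply a homomorphism.

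Section 2 fixes the notation and contains two lemmas, one on the recursion and one on partial transforms. In Section 3 we prove Berg's theorem. We then observe that the second factor need only be a unimodular group, and we obtain the Integrable Bochner Theorem as a special case.

\section{Harmonic analysis on unimodular groups and Gelfand pairs}

Let $H$ be a unimodular locally compact group with a fixed Haar measure. Neutral elements are always denoted $e$, and compact subgroups carry Haar measure of mass one. No countability assumptions are made; Fubini's Theorem remains available because integrable functions are carried by $\sigma$-compact sets. We write
\[
g\star h(z)=\int_H g(w)h(w^{-1}z)\,dw,\qquad \tilde g(z)=\overline{g(z^{-1})},\qquad \lambda(z)g(w)=g(z^{-1}w).
\]
By $\mathcal P(H)$ we mean the set of continuous functions $p$ for which all matrices $[p(z_k^{-1}z_l)]$, with $z_1,\dots,z_n\in H$, are positive semidefinite. We use three elementary facts, cf.\ \cite[Chapters 2 and 3]{Fo}.

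\medskip
(A) For $g\in L^1(H)$ the operator $T_gu=g\star u$ on $L^2(H)$ has norm at most $\|g\|_1$. Moreover $T_{g\star h}=T_gT_h$ and $T_{\tilde g}=T_g^*$.

(B) If $p\in\mathcal P(H)$ is integrable, then $T_p\ge0$. This is the definition of $\mathcal P(H)$ with sums replaced by integrals.

(C) If $g\in L^2(H)$, then $g\star\tilde g(z)=\ip{\lambda(z^{-1})g}{g}$. This function belongs to $\mathcal P(H)$ and is bounded by its value $\|g\|_2^2$ at $e$.

\medskip
Fix a compact subgroup $M$ of $H$. A superscript $\sharp$ on a function space indicates its $M$-bi-invariant elements. The averaging map
\[
g^\sharp(z)=\int_M\int_M g(kzk')\,dk\,dk'
\]
is a contractive projection of $L^1(H)$ onto the $*$-subalgebra $L^1(H)^\sharp$, and it is the orthogonal projection of $L^2(H)$ onto $L^2(H)^\sharp$. The latter space is invariant under $T_g$ for $g\in L^1(H)^\sharp$.

For each compact neighbourhood $V$ of $e$ let $u_V=\rho_V^\sharp$, where $\rho_V\ge0$ is continuous, is supported in $V$ and has integral one. For a continuous bi-invariant function $h$ we have
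\[
h\star u_V(z)=\int_M\int_V h(zkv^{-1})\rho_V(v)\,dv\,dk,\qquad \ip{h\star u_V}{u_V}=\ip{h\star u_V}{\rho_V}.
\]
By uniform continuity on compact sets, as $V$ shrinks to $e$,
\begin{equation}\label{eq:approx}
h\star u_V\to h\ \text{ locally uniformly},\qquad \ip{h\star u_V}{u_V}\to h(e).
\end{equation}

We define the \emph{Riesz sequence} of $g\in L^1(H)$ to be the sequence in $L^1(H)$ given by
\[
g_0=g,\qquad g_{n+1}=g_n-g_n\star\tilde g_n .
\]

\begin{lem}\label{lem:squares}
Let $(g_n)$ be the Riesz sequence of $g\in L^1(H)$.

(a) If $\sum\|g_n\|_2^2<\infty$, then $\sum g_n\star\tilde g_n$ converges uniformly to a function in $\mathcal P(H)$ which equals $g$ almost everywhere.

(b) If $g$ is continuous and bi-invariant, and $0\le T_g\le I$ on $L^2(H)^\sharp$, then $\sum\|g_n\|_2^2\le g(e)$. Consequently $g=\sum g_n\star\tilde g_n$ everywhere, and $g\in\mathcal P(H)$.
\end{lem}

\begin{proof}
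(a) By (C) the series converges uniformly to some $p\in\mathcal P(H)$. Since
\[
g-\sum_{k<n}g_k\star\tilde g_k=g_n\to0\quad\text{in }L^2(H),
\]
we have $g=p$ almost everywhere.

(b) Let $T$ be the restriction of $T_g$ to $L^2(H)^\sharp$. Then
\[
T-T^2=T(I-T)T+(I-T)T(I-T)\ge0,
\]
and hence $\|g\star u_V\|_2^2\le\ip{g\star u_V}{u_V}$. By \eqref{eq:approx} the integral of $|g|^2$ over any compact set is at most $g(e)$, so
\[
\|g\|_2^2\le g(e).
\]
Now (C) shows that $g_1=g-g\star\tilde g$ is continuous, with $g_1(e)=g(e)-\|g\|_2^2\ge0$. It is also integrable and bi-invariant, and its operator $T-T^2$ lies between $0$ and $I$. Thus $g_1$ satisfies the same hypotheses as $g$, and by induction
\[
0\le g_n(e)=g(e)-\sum_{k<n}\|g_k\|_2^2,\qquad n\ge1.
\]
The last assertion follows from (a), because continuous functions that agree almost everywhere are equal.
\end{proof}

Next let $(G,K)$ be a Gelfand pair, that is, $K$ is a compact subgroup of the locally compact group $G$ and the convolution algebra $C_c(G)^\sharp$ of $K$-bi-invariant functions is commutative. Our reference is \cite[Chapter 6]{vD}. The group $G$ is unimodular. The dual space $Z$ consists of the bi-invariant functions $\varphi\in\mathcal P(G)$ with $\varphi(e)=1$ and
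\begin{equation}\label{eq:sph}
\int_K\varphi(xks)\,dk=\varphi(x)\varphi(s),\qquad x,s\in G,
\end{equation}
and it carries the topology of locally uniform convergence. In particular $|\varphi|\le1$ and $\tilde\varphi=\varphi$. The Fourier transform of $a\in L^1(G)^\sharp$ is the continuous function $\mathcal F_Ga(\varphi)=\int_G\overline{\varphi(x)}a(x)\,dx$ on $Z$. The Plancherel measure is the unique positive Radon measure $\nu$ on $Z$ with
\begin{equation}\label{eq:plan}
\|a\|_2^2=\int_Z|\mathcal F_Ga(\varphi)|^2\,d\nu(\varphi),\qquad a\in C_c(G)^\sharp .
\end{equation}
The existence of $\nu$ is presupposed by the statement of Berg's theorem, and \eqref{eq:plan} is all that we use about it.

Let $L$ be a unimodular group, and take $H=G\times L$ and $M=K\times\{e\}$. For $g\in L^1(H)$ and $\varphi\in Z$ the partial transform
\[
g^\varphi(y)=\int_G\overline{\varphi(x)}\,g(x,y)\,dx
\]
is defined for almost all $y\in L$, and $\|g^\varphi\|_1\le\|g\|_1$ by Fubini's Theorem.

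\begin{lem}\label{lem:partial}
(a) For $g,h\in L^1(H)^\sharp$, $(x,y)\in H$ and $\varphi\in Z$ we have
\[
(\lambda(x,y)g)^\varphi=\overline{\varphi(x)}\,\lambda(y)g^\varphi,\qquad
(h\star g)^\varphi=h^\varphi\star g^\varphi,\qquad
(\tilde g)^\varphi=\widetilde{g^\varphi}.
\]

(b) If $g,h\in L^1(H)\cap L^2(H)$ and $g$ is bi-invariant, then $g^\varphi,h^\varphi\in L^2(L)$ for $\nu$-almost all $\varphi$, and
\begin{equation}\label{eq:pars}
\ip{h}{g}=\int_Z\ip{h^\varphi}{g^\varphi}\,d\nu(\varphi).
\end{equation}
\end{lem}

\begin{proof}
(a) By continuity in $L^1$ we may assume that $g,h\in C_c(H)^\sharp$. In
\[
(\lambda(x,y)g)^\varphi(t)=\int_G\overline{\varphi(xs)}\,g(s,y^{-1}t)\,ds
\]
replace $s$ by $ks$ and integrate over $k\in K$. By \eqref{eq:sph} this gives the first formula. Multiplying that formula by $h(x,y)$ and integrating over $H$ gives the second. The third follows from $\tilde\varphi=\varphi$ by the substitution $s\mapsto s^{-1}$.

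(b) Replacing $h$ by $h^\sharp$ changes neither $h^\varphi$ nor $\ip hg$, so by polarization we may assume that $h=g$. Suppose first that $g$ is a finite sum $\sum a_j\otimes b_j$ with $a_j\in C_c(G)^\sharp$ and $b_j\in C_c(L)$. We may take the $b_j$ orthonormal. Then $\|g\|_2^2=\sum\|a_j\|_2^2$ and $\|g^\varphi\|_2^2=\sum|\mathcal F_Ga_j(\varphi)|^2$, so \eqref{eq:pars} follows from \eqref{eq:plan}.

A general $g$ is the limit, both in $L^1$ and in $L^2$, of a sequence of such sums $v_m$. The maps $\varphi\mapsto v_m^\varphi$ form a Cauchy sequence in $L^2(\nu;L^2(L))$, and a subsequence converges $\nu$-almost everywhere. Its limit is $\varphi\mapsto g^\varphi$, because $v_m^\varphi\to g^\varphi$ in $L^1(L)$ for every $\varphi$. Hence \eqref{eq:pars} passes to the limit.
\end{proof}

\section{The Cressie-Huang-Gneiting Theorem by sums of squares}

\subsection{The case of two Gelfand pairs}

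Let $(G_i,K_i)$, $i=1,2$, be Gelfand pairs with dual spaces $Z_i$ and Plancherel measures $\nu_i$. For a continuous integrable function $f$ on $G_1\times G_2$ put
\[
G_1'=\{x\in G_1\mid f(x,\cdot)\in L^1(G_2)\},\qquad
G_2'=\{y\in G_2\mid f(\cdot,y)\in L^1(G_1)\}.
\]
The complements of these sets are null sets.

\begin{thm}[Berg]\label{thm:main}
For a continuous, integrable and $(K_1\times K_2)$-bi-invariant function $f:G_1\times G_2\to\C$ the following are equivalent:

(i) $f\in\mathcal P(G_1\times G_2)$.

(ii) For $\nu_2$-almost every $\psi\in\supp(\nu_2)$ there is a $K_1$-bi-invariant function $p_{G_1}[f,\psi]\in\mathcal P(G_1)$ whose value at almost every $x\in G_1'$ is $\mathcal F_{G_2}f(x,\cdot)(\psi)$.

(iii) For $\nu_1$-almost every $\varphi\in\supp(\nu_1)$ there is a $K_2$-bi-invariant function $p_{G_2}[f,\varphi]\in\mathcal P(G_2)$ whose value at almost every $y\in G_2'$ is $\mathcal F_{G_1}f(\cdot,y)(\varphi)$.

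When these conditions hold, the functions in (ii) and (iii) are integrable, and at every point $(x,y)\in G_1\times G_2$
\begin{equation}\label{eq:rep}
\begin{split}
f(x,y)&=\int_{\supp(\nu_1)}\varphi(x)\,p_{G_2}[f,\varphi](y)\,d\nu_1(\varphi)\\
&=\int_{\supp(\nu_2)}\psi(y)\,p_{G_1}[f,\psi](x)\,d\nu_2(\psi).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
By symmetry we need only consider (i), (iii) and the first integral in \eqref{eq:rep}. We use the notation of Section 2 with $(G,K)=(G_1,K_1)$ and $L=G_2$, so the function to be represented in (iii) is $f^\varphi$. After multiplication by a positive constant we may assume that $\|f\|_1\le1$.

Suppose that (iii) holds. For $u\in C_c(H)^\sharp$, Lemma~\ref{lem:partial} and (B) give
\[
\ip{f\star u}{u}=\int_Z\ip{f^\varphi\star u^\varphi}{u^\varphi}\,d\nu(\varphi)\ge0 .
\]
Thus $0\le T_f\le I$ on $L^2(H)^\sharp$, and (i) follows from Lemma~\ref{lem:squares}(b).

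Suppose that (i) holds, and let $(f_n)$ be the Riesz sequence of $f$. We have $0\le T_f\le I$ by (A) and (B), so Lemma~\ref{lem:squares}(b) and \eqref{eq:pars} give
\begin{equation}\label{eq:key}
\int_Z\sum_n\|f_n^\varphi\|_2^2\,d\nu(\varphi)=\sum_n\|f_n\|_2^2\le f(e)<\infty .
\end{equation}
By Lemma~\ref{lem:partial}(a), $(f_n^\varphi)$ is the Riesz sequence of $f^\varphi$. Whenever the integrand in \eqref{eq:key} is finite, Lemma~\ref{lem:squares}(a) therefore shows that $f^\varphi$ is equal almost everywhere to
\[
p_\varphi:=\sum_n f_n^\varphi\star\widetilde{f_n^\varphi}\in\mathcal P(L).
\]
Being continuous, $p_\varphi$ inherits the $K_2$-bi-invariance of $f^\varphi$, and $\|p_\varphi\|_1\le\|f\|_1$. This proves (iii) and the integrability, with $p_{G_2}[f,\varphi]=p_\varphi$.

Finally, (C) and Lemma~\ref{lem:partial} give, for every $(x,y)$,
\[
f_n\star\tilde f_n(x,y)=\ip{\lambda(x^{-1},y^{-1})f_n}{f_n}
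=\int_Z\varphi(x)\,\big(f_n^\varphi\star\widetilde{f_n^\varphi}\big)(y)\,d\nu(\varphi).
\]
We sum over $n$. The left side yields $f(x,y)$ by Lemma~\ref{lem:squares}(b). On the right the integrand is bounded by $\|f_n^\varphi\|_2^2$, so by \eqref{eq:key} we may sum under the integral sign. This gives \eqref{eq:rep}.
\end{proof}

\begin{rem}
Boundedness of $f$ is not assumed in (iii). It comes out of Lemma~\ref{lem:squares}(b), which also shows that positivity of $T_f$ has to be tested on bi-invariant functions only. For the pairs $(\R^k,\{0\})$ and $(\R^l,\{0\})$ the equivalence of (i) and (iii) is Gneiting's criterion, with the null sets handled as in \cite{B}.
\end{rem}

\subsection{The case of a Gelfand pair and a unimodular group}

In the argument for (i), (iii) and the first formula in \eqref{eq:rep}, the subgroup $K_2$ appeared only in the remark that $p_\varphi$ is bi-invariant, and $Z_2$ and $\nu_2$ did not appear at all. We have therefore proved the following as well.

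\begin{thm}\label{thm:unimod}
Let $(G,K)$ be a Gelfand pair and $L$ a unimodular locally compact group. Let $f:G\times L\to\C$ be continuous, integrable and $K$-bi-invariant in the first variable. Then $f\in\mathcal P(G\times L)$ if and only if, for $\nu$-almost every $\varphi$, the function $f^\varphi$ agrees almost everywhere with some $p_\varphi\in\mathcal P(L)$. In that case $p_\varphi\in L^1(L)$ and
\[
f(x,y)=\int_Z\varphi(x)\,p_\varphi(y)\,d\nu(\varphi),\qquad (x,y)\in G\times L .
\]
\end{thm}

For compact $G$, a characterization which needs neither integrability nor unimodularity is given in \cite[Theorem 3.3]{BPP}.

When $L$ is the trivial group, $f^\varphi$ is the number $\mathcal F_Gf(\varphi)$, which depends continuously on $\varphi$. Theorem~\ref{thm:unimod} then becomes the Integrable Bochner Theorem, the main tool of \cite{B}.

\begin{cor}
A continuous function $f\in L^1(G)^\sharp$ belongs to $\mathcal P(G)$ if and only if $\mathcal F_Gf\ge0$ on $\supp(\nu)$. In that case $\mathcal F_Gf\in L^1(\nu)$ and
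\[
f(x)=\int_Z\varphi(x)\,\mathcal F_Gf(\varphi)\,d\nu(\varphi),\qquad x\in G.
\]
\end{cor}

\end{document}
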